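\documentclass[aps,prd,amsmath,amssymb,10pt,nofootinbib,floatfix,twocolumn]{revtex4-2}
\usepackage[colorlinks]{hyperref}

\newcommand{\mx}{m_\chi}
\newcommand{\vmax}{v_{\rm max}}
\newcommand{\umax}{u_{\rm max}}
\newcommand{\vs}{v_\odot}
\newcommand{\ve}{v_\oplus}
\newcommand{\kms}{\text{km/s}}
\newcommand{\uv}[1]{\hat{\mathbf{#1}}}

\begin{document}
\title{Testing the inelastic dark matter interpretation of the LZ event\\ with a single oriented mineral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy-element paleodetectors have been proposed to test whether the 248~keV event at LZ is due to inelastic dark matter. With track lengths as the observable, two elements are used to measure the dark matter mass and splitting, and a series of mineral ages is used to test whether the Large Magellanic Cloud (LMC) supplies the fast particles. We show that one sample can do both if the axes of its tracks are also recorded. Inelastic recoils remain aligned with the Earth's rotation axis after geological averaging. For any halo that is isotropic in the galactic frame, we derive an identity between this alignment and the recoil spectrum, and prove that a single element then determines both the mass and the splitting. The lengths alone cannot distinguish the thermal Higgsino benchmark from any other mass above 0.23~TeV. Throughout the proposed thermal Higgsino window, 60~cm$^3$ of 25~Myr old Laurionite contains at least $10^4$ signal tracks, with a quadrupole moment of at least $0.17$ before angular smearing. The alignment is independent of the nuclear form factor, so it also tests momentum-dependent elastic scattering. In an 80~Myr old sample it nearly vanishes for a steady signal, but not for one that began with the LMC encounter.
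\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

LZ has reported one nuclear-recoil candidate at 248~keV, with no accompanying excess at low energy~\cite{LZ}. A natural explanation is inelastic dark matter (DM)~\cite{TSW}, which must be excited across a mass splitting $\delta$ in order to scatter. This explanation relies on the fastest particles in the halo. Their distribution is poorly known~\cite{OHare} and may be set by the recent passage of the Large Magellanic Cloud (LMC)~\cite{Besla,SmithOrlik,BozorgniaLMC}. Elastic explanations also remain open~\cite{BozorgniaLMC}.

Graham, Luengas, Ramani and Wong~\cite{GLRW} found a high-velocity tail for which the 1.1~TeV thermal Higgsino fits the event and evades the solar neutrino bound, with $566<\delta<600$~keV. They showed that paleodetectors containing lead~\cite{GRW} can probe this window, and gave two ways to learn more from a signal. First, the spectra on two different elements determine the DM mass $\mx$ and $\delta$ in principle, as in the earlier two-target methods of Refs.~\cite{Miao,Blennow}. The second element also separates inelastic from momentum-dependent elastic scattering. Second, samples of several ages reveal whether the signal began with the LMC encounter about 50~Myr ago.

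Each additional sample must be deep, radiopure and rich in a heavy element, so it is worth asking how much can be learned from one. The tests above use only the length of each track. A three-dimensional read-out also gives its axis, which is the observable we add here. We do not need to distinguish the head of a track from its tail.

The idea that a mineral remembers the DM wind is due to Snowden-Ifft and Westphal~\cite{SIW}. They averaged over the Earth's rotation and precession, plate motion and the galactic orbit, and found that elastic scattering gives a contrast of about $1\%$ in etch-pit density between differently oriented pieces of 500~Myr old mica. This was extended to halo substructure in Ref.~\cite{Baltz} and recently revisited in Ref.~\cite{MDDM}. For laboratory detectors, the strong directionality of inelastic scattering~\cite{FLW,LW} and the anisotropy left after time integration~\cite{OKG} are known. Directional data on one target have also been used to fit the DM mass within parametric halo models~\cite{Billard}.

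Our main result is that one element determines both $\mx$ and $\delta$ for an arbitrary, unknown speed distribution, provided that the halo is isotropic in the galactic frame. The statement becomes false if the track axes are discarded, or if the halo is allowed to be completely arbitrary. We also show that the alignment is large for the Higgsino solutions of Ref.~\cite{GLRW} in its two analytic halo models, and that one sample can test the history of the signal. All numbers below are evaluations of the formulas given in the text.

Section~\ref{sec:align} derives the alignment and bounds its size. Section~\ref{sec:tests} applies it to the mass and splitting, the elastic alternative, and the LMC. Section~\ref{sec:conclusion} summarizes the results and their limitations.

\section{Track alignment from inelastic DM}
\label{sec:align}

\subsection{Signal rate}

Consider a nucleus of mass $m_A$ that recoils in the direction $\uv q$ with energy $E_R=q^2/2m_A$. Energy conservation fixes one component of the incoming DM velocity,
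\begin{equation}\label{eq:w}
\mathbf v\cdot\uv q=w\equiv v_{\min}(E_R)=\frac{q}{2\mu_A}+\frac{\delta}{q}~,
\end{equation}
where $\mu_A$ is the DM-nucleus reduced mass. For $\delta>0$, the minimum of $w$ is the apex point,
\begin{equation}\label{eq:apex}
v_*=\sqrt{2\delta/\mu_A}~,\qquad E_*=\mu_A\delta/m_A~,
\end{equation}
in terms of which
\begin{equation}\label{eq:z}
z\equiv\frac{w}{v_*}=\frac{E_R+E_*}{2\sqrt{E_RE_*}}~.
\end{equation}

We assume that the squared amplitude depends only on $q$, as for coherent $Z$ exchange, and that the Earth is transparent to DM. The directional rate is then~\cite{Gondolo,FLW}
\begin{equation}\label{eq:radon}
\frac{d^2R}{dE_R\,d\Omega}=\frac{G(E_R)}{2\pi}\int d^3v\,f^{\rm det}(\mathbf v)\,\delta_D(\mathbf v\cdot\uv q-w)~,
\end{equation}
where $f^{\rm det}$ is the detector-frame velocity distribution and $\delta_D$ is the Dirac delta function. The angular integral gives $dR/dE_R=G\,\eta(w)$, with the usual halo integral $\eta(w)=\int_{v>w}d^3v\,f^{\rm det}/v$. For $Z$ exchange~\cite{GLRW},
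\begin{equation}\label{eq:G}
G(E_R)=\frac{\rho_{\rm DM}\sigma_{\chi n}}{2\mx\mu_n^2}\,X_AQ_A^2F_A^2(E_R)~.
\end{equation}
Here $\mu_n$ is the DM-nucleon reduced mass, $X_A$ is the mass fraction of the element, $Q_A=N-0.11Z$, and $F_A$ is the form factor. We treat lead as one isotope with $A=207$ and $m_A=192.8$~GeV.

\subsection{Averaging over the motion of the Earth}

Let $\uv t$ be the measured axis of a track, and let $\uv p$ be the direction fixed in the rock that today lies along the Earth's rotation axis. The latter is known if the sample is recovered in an oriented core. We define the alignment as the quadrupole moment
\begin{equation}
a(E_R)=\big\langle P_2(\uv t\cdot\uv p)\big\rangle~,\qquad P_2(x)=\tfrac12(3x^2-1)~,
\end{equation}
where the average is over signal tracks of energy $E_R$. It is unchanged by $\uv t\to-\uv t$, and it vanishes for isotropic tracks.

If $\uv a$ is uniformly distributed on a cone of half-angle $\theta$ about $\uv b$, the addition theorem gives
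\begin{equation}\label{eq:add}
\big\langle P_2(\uv a\cdot\uv c)\big\rangle=P_2(\cos\theta)\,P_2(\uv b\cdot\uv c)
\end{equation}
for any fixed $\uv c$. We apply this four times.
\begin{enumerate}
\item Deflection in the mineral and read-out error spread $\uv t$ about $\uv q$. We take this spread to be axially symmetric, which gives a factor $\zeta(E_R)=\langle P_2(\uv t\cdot\uv q)\rangle$.
\item The vector $\uv p$ circles the rotation axis daily. At look-back time $t$ the angle between them is $\beta(t)$, which is nonzero because of plate motion. This gives $P_2(\cos\beta)$.
\item The rotation axis precesses about the ecliptic pole $\uv n$ every 26~kyr. This gives $P_\epsilon\equiv P_2(\cos23.4^\circ)=0.763$.
\item By Eq.~(\ref{eq:w}), $\uv q$ lies on a cone about $\mathbf v$ with $\cos\theta=w/v$. This gives $P_2(w/v)$.
\end{enumerate}
For any halo and any history, we therefore have
\begin{equation}\label{eq:general}
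a=\zeta P_\epsilon\Big\langle P_2(\cos\beta)\,P_2(w/v)\,P_2(\uv v\cdot\uv n)\Big\rangle~,
\end{equation}
with the weight $f^{\rm det}(\mathbf v,t)\,d^3v\,dt/v$ on $v>w$. The function $G$ has cancelled, and with it the cross section, the form factor, and any momentum dependence of the coupling.

Straight, perfectly measured tracks have $\zeta=1$. The real value can be calibrated by implanting Pb ions from a known direction. We quote results both for $\zeta=1$ and for $\zeta=0.4$, a value motivated by the transport bound in Appendix~\ref{app:deflection}. We assume $\beta\le10^\circ$, so that $P_2(\cos\beta)\ge0.954$. Over 25~Myr this allows a polar drift of about 4~cm/yr relative to the plate.

Equation~(\ref{eq:general}) shows why a signal survives. Inelastic scattering keeps $w/v$ large, and the DM wind from Cygnus is at present only $30^\circ$ from the ecliptic axis. For example, the thermal Higgsino with $\delta\ge566$~keV has $w\ge787~\kms$ on lead. Any tail with $v\le1100~\kms$ that arrives within $40^\circ$ of the ecliptic axis then gives
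\begin{equation}
a/\zeta\ge0.763\times0.954\times0.267\times0.380>0.07~.
\end{equation}

\subsection{Isotropic halos}

Suppose now that the galactic-frame distribution is $h(t)f^{\rm gal}(u)$. The distribution of speeds $u\le\umax$ is arbitrary, and $h(t)\ge0$ is an arbitrary history. The distribution of any one velocity component is
\begin{equation}\label{eq:g}
g(x)=2\pi\int_{|x|}^{\umax}du\,u\,f^{\rm gal}(u)~.
\end{equation}
We let the detector move with the Sun at constant speed $\vs=233~\kms$, so that $\vmax=\umax+\vs$. The Earth's orbital velocity is restored in Appendix~\ref{app:annual}.

With $c=-\uv q\cdot\uv v_\odot$, the integral in Eq.~(\ref{eq:radon}) equals $h(t)\,g(w-\vs c)$. The recoils are axially symmetric about $\uv v_\odot$, so Eq.~(\ref{eq:add}) gives
\begin{equation}\label{eq:factor}
a(E_R)=\zeta\,C\,K(w)~,
\end{equation}
where
\begin{align}
\eta(w)&=\int_{-1}^1dc\;g(w-\vs c)~,\label{eq:eta}\\
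K(w)&=\frac1{\eta(w)}\int_{-1}^1dc\;g(w-\vs c)\,P_2(c)~,\label{eq:K}\\
C&=P_\epsilon\,\frac{\int dt\,h\,P_2(\cos\beta)\,P_2(\uv v_\odot\cdot\uv n)}{\int dt\,h}~.\label{eq:C}
\end{align}
The entire geological and galactic history enters through the single number $C$.

The function $K$ can be expressed through $\eta$. Substitute $y=\vs(1-c)$, so that the argument of $g$ is $w+y-\vs$ and $0\le y\le2\vs$. If $w\ge\vmax-2\vs$, then $g$ vanishes for $y>2\vs$, and
\begin{equation}\label{eq:etatail}
\eta(w)=\frac1\vs\int_0^\infty dy\;g(w+y-\vs)~.
\end{equation}
Hence $g(w+y-\vs)=-\vs\,\eta'(w+y)$, and
\begin{equation}
K\eta=-\int_0^\infty dy\;\eta'(w+y)\left(1-\frac{3y}{\vs}+\frac{3y^2}{2\vs^2}\right).
\end{equation}
An integration by parts yields
\begin{align}\label{eq:identity}
K(w)\,\eta(w)=\eta(w)&-\frac3\vs\int_w^\infty dw'\,\eta(w')\nonumber\\
&+\frac3{\vs^2}\int_w^\infty dw'\,(w'-w)\,\eta(w')~.
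\end{align}
This holds for every isotropic halo when $w\ge\vmax-2\vs$. It says that the alignment measures how quickly $\eta$ falls in units of the known speed $\vs$.

For numerical examples we use the two analytic halos of Ref.~\cite{GLRW}. The Standard Halo Model (SHM) has $f^{\rm gal}\propto e^{-u^2/v_0^2}$, with $v_0=220~\kms$ and $\umax=544~\kms$. The model $\text{LMC}(1100)_{y=10\%}$, which we call the extended model, replaces $10\%$ of the SHM by a tail of the same form with $v_0=260~\kms$ and $\umax=851~\kms$. This tail is taken to be static over the last 50~Myr. Values of $K$ are given in Appendix~\ref{app:maxwell}.

\subsection{Mineral age}

We take a circular solar orbit with angular frequency $\Omega=0.029~\text{Myr}^{-1}$, and neglect the oscillations of the ecliptic and the obliquity, which are a few degrees at most. In galactic coordinates,
\begin{align}
\uv v_\odot(t)&=(-\sin\Omega t,\ \cos\Omega t,\ 0)~,\nonumber\\
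\uv n&=(-0.0966,\ 0.8623,\ 0.4972)~.
\end{align}
Thus $\cos\psi\equiv\uv v_\odot\cdot\uv n=0.868\cos(\Omega t-0.112)$, and
\begin{equation}\label{eq:P}
P(t)\equiv P_2(\cos\psi)=0.065+0.565\cos(2\Omega t-0.223)~.
\end{equation}
The mean of $P$ over $0<t<T$ is
\begin{equation}\label{eq:D}
D(T)=0.065+0.565\,\frac{\sin(2\Omega T-0.223)+0.221}{2\Omega T}~.
\end{equation}
This equals $0.518$, $0.195$ and $-0.025$ for $T=25$, $50$ and $80$~Myr, and tends to $0.065$ for old samples.

At a constant rate, the significance of the alignment scales as $D(T)\sqrt T$, whose first maximum is near 25~Myr. We adopt this age. Since $P(t)>0$ throughout the last 25~Myr, plate motion can be bounded inside the integral in Eq.~(\ref{eq:C}), giving
\begin{equation}\label{eq:Cmin}
C\ge0.763\times0.954\times0.517>0.37~.
\end{equation}

\subsection{Statistical analysis}

Suppose that a sample contains $S$ signal tracks and $B$ independent, isotropic background tracks. For an isotropic axis, $P_2$ has mean $0$ and variance $1/5$. The statistic
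\begin{equation}
\mathcal Z=\sqrt{\frac5{S+B}}\;\sum_iP_2(\uv t_i\cdot\uv p)
\end{equation}
is therefore asymptotically a unit normal variable under the hypothesis of isotropy. Its normalization is the observed number of tracks, so no prediction of the background rate or spectrum is needed. The expected significance, and the largest background that allows it to reach $5\sigma$, are
\begin{equation}\label{eq:Z}
\langle\mathcal Z\rangle=\frac{\sqrt5\,aS}{\sqrt{S+B}}~,\qquad B_{5\sigma}=\frac{a^2S^2}5-S~.
\end{equation}

Isotropy is expected for radiogenic tracks in homogeneous rock. Any anisotropy of the crystal or the read-out must be calibrated, or averaged out over differently oriented grains and scans. Neutrino recoils need not be isotropic and should be modeled separately. Solar neutrinos arrive in the ecliptic plane, where $P_2=-1/2$. Their recoils above one third of the endpoint energy have $\cos^2\theta\ge1/3$, so by Eq.~(\ref{eq:add}) they cannot produce a positive alignment.

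\subsection{Higgsino parameter space}

Reference~\cite{GLRW} finds three regions in these two halos where a Higgsino fits the LZ event and satisfies the solar neutrino bound. We use its inputs $\sigma_{\chi n}=7\times10^{-39}~\text{cm}^2$ and $\rho_{\rm DM}=0.3~\text{GeV/cm}^3$, and its sample of 60~cm$^3$ (0.372~kg) of Laurionite, PbClOH.

Table~\ref{tab:higgsino} gives lower bounds on $S$ and $a$ that hold throughout each region. They are derived in Appendix~\ref{app:maxwell}, and count only Pb recoils between 192 and 427~keV. For the thermal Higgsino we find
\begin{equation}
S\ge1.0\times10^4~,\qquad a\ge0.17\,\zeta~.
\end{equation}
Even for $\zeta=0.4$, the expected significance reaches $5\sigma$ with eight background tracks for every signal track.

\begin{table*}[t]
\caption{Lower bounds for a 25~Myr old, 60~cm$^3$ Laurionite sample, for the Higgsino solutions of Ref.~\cite{GLRW}. The last two columns are for $\zeta=1$, with the values for $\zeta=0.4$ in parentheses. All Pb recoils with $192<E_R<427$~keV are assumed to be accepted.}
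\label{tab:higgsino}
\begin{ruledtabular}
\begin{tabular}{llcccccc}
$\mx$ & Halo & $\delta$ [keV] & $S$ & $K$ & $a/\zeta$ & $\langle\mathcal Z\rangle$ at $B=0$ & $B_{5\sigma}$\\ \hline
1.1~TeV & extended & 566--600 & $1.0\times10^4$ & 0.47 & 0.17 & 38 (15) & $5\times10^5$ ($8\times10^4$)\\
10~TeV & SHM & 365--380 & $1.2\times10^5$ & 0.51 & 0.19 & 140 (58) & $1\times10^8$ ($1\times10^7$)\\
10~TeV & extended & 450--595 & $2.5\times10^3$ & 0.36 & 0.13 & 14 (5.8) & $1\times10^4$ ($8\times10^2$)
\end{tabular}
\end{ruledtabular}
\end{table*}

The last column is a requirement on the experiment, since we have not folded the backgrounds through a detector response. The most numerous one consists of 72~keV $^{234}$Th recoils, about $10^8$ in this sample at the benchmark radiopurity~\cite{GRW}. For the thermal Higgsino with $\zeta=0.4$, a length cut must reduce them by somewhat more than $10^3$. If the cut retains only a fraction of the signal, the first term of $B_{5\sigma}$ falls as the square of that fraction.

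\section{Tests with a single mineral}
\label{sec:tests}

\subsection{Mass and splitting from one element}

As in Ref.~\cite{GLRW}, suppose that the track lengths have been converted into a recoil spectrum and divided by the form factor. This gives $s(E_R)\propto\eta(w)$, with unknown normalization. Suppose that $a(E_R)/\zeta$ has also been measured.

\emph{For an isotropic halo with bounded speeds and $C\neq0$, these two functions on one element determine $\mx$ and $\delta$ uniquely. The speed distribution, the cross section and the value of $C$ need not be known.}

To prove this, note from Eq.~(\ref{eq:z}) that $s$ is symmetric in $\ln E_R$ about $\ln E_*$. Its support in $\ln E_R$ is bounded, so the center of symmetry is unique. The data thus fix $E_*$, and we can regard $s$ and $a$ as known functions of $z$ on $1\le z<z_{\max}$. Define the measured function
\begin{equation}
J(z)=\int_z^{z_{\max}}dz'\,(z'-z)\,s(z')~,
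\end{equation}
which satisfies $J''=s$ and $J(z_{\max})=J'(z_{\max})=0$. With $r=v_*/\vs$, Eqs.~(\ref{eq:factor}) and (\ref{eq:identity}) become
\begin{equation}\label{eq:fit}
\frac{a\,s}{\zeta}=C\,J''+3Cr\,J'+3Cr^2J~,
\end{equation}
valid for $z\ge z_{\max}-2/r$.

Suppose that a second model, with parameters $\tilde C$ and $\tilde r$, gives the same data. On an interval ending at $z_{\max}$, Eq.~(\ref{eq:fit}) holds for both models. Subtracting gives
\begin{align}
(C-\tilde C)J''&+3(Cr-\tilde C\tilde r)J'\nonumber\\
&+3(Cr^2-\tilde C\tilde r^2)J=0~.
\end{align}
If any coefficient were nonzero, this linear equation with vanishing data at $z_{\max}$ would force $J=0$ on the interval. But $J>0$ below $z_{\max}$. Hence $\tilde C=C$, and since $C\ne0$ we also have $\tilde r=r$.

We now know both $E_*$ and $v_*=r\vs$. Inverting Eq.~(\ref{eq:apex}) completes the proof:
\begin{equation}\label{eq:solve}
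\mu_A=\frac{\sqrt{2m_AE_*}}{v_*}~,\quad
\mx=\frac{m_A\mu_A}{m_A-\mu_A}~,\quad
\delta=\frac{\mu_Av_*^2}2~.
\end{equation}
Appendix~\ref{app:annual} extends the uniqueness to include the Earth's orbital velocity.

In the thermal Higgsino window, Eq.~(\ref{eq:fit}) applies to the entire spectrum, because $\vmax-2\vs=618~\kms$ is below $v_*$. It is a two-parameter fit to a measured function, so the residuals provide a consistency check on isotropy.

\emph{The track axes are necessary.} Consider the transformation
\begin{equation}\label{eq:scale}
\mu_A\to\mu_A/\lambda~,\qquad\delta\to\lambda\delta~,
\end{equation}
which preserves $E_*$ and multiplies $w$ by $\lambda$. Start from a model with $v_*>\vs$ and $\vmax-v_*\le2\vs$, and choose $\lambda$ such that
\begin{equation}\label{eq:range}
\lambda v_*>\vs~,\quad\lambda(\vmax-v_*)\le2\vs~,\quad\lambda>\mu_A/m_A~.
\end{equation}
Define $\tilde g(w-\vs)\propto g(w/\lambda-\vs)$ for $w\ge\lambda v_*$, and continue it as a constant down to zero argument. This function is nonincreasing. By Eq.~(\ref{eq:g}) it comes from the nonnegative isotropic distribution $-\tilde g'(u)/2\pi u$. Equation~(\ref{eq:etatail}) gives $\tilde\eta(\lambda w)\propto\eta(w)$. After a rescaling of the cross section, the two models have identical recoil spectra.

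For $\mx=1.1$~TeV and $\delta=566$~keV in the extended model, Eq.~(\ref{eq:range}) allows $0.851<\lambda\le1.57$. Every mass from 0.23~TeV to infinity thus gives exactly the same Pb track lengths in some isotropic halo. The alignment removes this degeneracy.

\emph{Some assumption about the halo is also necessary.} If $f^{\rm det}$ is arbitrary, we can accompany Eq.~(\ref{eq:scale}) by multiplying all detector-frame velocities by $\lambda$. This changes neither the recoil energies nor their directions. The two-element method, which needs no isotropy, therefore remains a useful complement.

Both methods lose precision when $\mx\gg m_A$. Equation~(\ref{eq:solve}) gives
\begin{equation}
d\ln\mx=\left(1+\frac{\mx}{m_A}\right)\left(\tfrac12\,d\ln E_*-d\ln v_*\right),
\end{equation}
with a prefactor of 6.7 at 1.1~TeV. An overall error in the energy scale does not affect $z$ or $r$. A $1\%$ error in that scale therefore shifts $\mx$ by $3.4\%$, while a $1\%$ error in $\vs$ or $r$ shifts it by $6.7\%$. For two elements of masses $m_1<m_2$, one has instead
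\begin{equation}
\left|\frac{d\ln\mx}{d\ln(E_{*1}/E_{*2})}\right|=\frac{(\mx+m_1)(\mx+m_2)}{\mx(m_2-m_1)}~.
\end{equation}
For xenon and lead, a $1\%$ error in their relative energy scale shifts $\mx$ by $20\%$.

\subsection{Inelastic versus elastic scattering}

A suitable momentum dependence in $G$ can make an elastic spectrum resemble an inelastic one. It cannot change the alignment at a given energy. By Eq.~(\ref{eq:general}), $a/\zeta$ depends on $E_R$ only through $w$. For inelastic scattering in any halo, it is therefore invariant under
\begin{equation}
E_R\to E_*^2/E_R~.
\end{equation}
This is the symmetry behind the shape test of Ref.~\cite{BHSZ}, here applied to an observable that does not contain the form factor.

The two hypotheses also differ well away from the edges of the spectrum. Consider the range from 192 to 427~keV for $\mx=1.1$~TeV. With $\delta=600$~keV, $w$ falls from 910 to $814~\kms$. For elastic scattering it rises from 250 to $370~\kms$, which samples the bulk of the halo. Using the extended model and the SHM respectively, we find
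\begin{equation}
K=\begin{cases}0.58\to0.50&\text{inelastic},\\0.09\to0.25&\text{elastic}.\end{cases}
\end{equation}
The alignments differ by a factor of two to six, and they change in opposite directions. A much lighter elastic particle can have $w>\umax$ and a large $K$. However, Eq.~(\ref{eq:mono}) shows that its alignment then cannot decrease with energy.

\subsection{LMC origin from one sample}

The length spectrum of one sample depends on the history $h(t)$ only through its integral. The alignment measures a second quantity,
\begin{equation}
\bar P=\frac{\int_0^Tdt\,h(t)P(t)}{\int_0^Tdt\,h(t)}~,
\end{equation}
because the Sun's direction of motion changes with time. Once $C$ is obtained from Eq.~(\ref{eq:fit}), we have $\bar P=C/P_\epsilon$ up to plate motion. Since $|P|\le0.63$, that correction is below $0.03$ for $\beta\le10^\circ$.

A sample of age $T=80$~Myr gives a null test. A steady signal has $\bar P=-0.025$. A signal that turned on $\tau\le50$~Myr ago and then stayed constant has $\bar P=D(\tau)\ge0.195$. By superposition, the same bound holds for any signal that began within the last 50~Myr and has not weakened since.

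The separation survives substantial variation in an otherwise steady signal. Suppose only that $h_0\le h(t)\le2h_0$ over the 80~Myr. Writing $(x)_+=\max(x,0)$, we have
\begin{align}
\int dt\,\frac h{h_0}(P-0.11)&\le\int dt\,\big[(P-0.11)+(P-0.11)_+\big]\nonumber\\
&=(-10.8+10.5)~\text{Myr}<0~,
\end{align}
where the last term receives contributions only from $t<29.5$~Myr. Hence
\begin{equation}
\begin{aligned}
\bar P&<0.11&&\text{(steady within a factor of 2)},\\
\bar P&\ge0.195&&\text{(recent onset)}.
\end{aligned}
\end{equation}

For the thermal Higgsino in the extended model, this sample contains 50~Myr of signal, so $S\ge2.0\times10^4$. Neglecting plate motion, $a\ge0.069\,\zeta$, and Eq.~(\ref{eq:Z}) gives $\langle\mathcal Z\rangle\ge21\,\zeta/\sqrt{1+B/S}$. A steady signal would instead give a small negative value. A tail that was much stronger at pericenter than today, or that is strongly anisotropic, is not covered by these bounds and must be evaluated with Eq.~(\ref{eq:general}).

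\section{Conclusion}
\label{sec:conclusion}

A young heavy-element paleodetector is a directional detector for inelastic DM. For any isotropic halo, the alignment of its tracks compares the kinematic threshold with the known speed of the Sun. This reduces the number of elements needed to determine $\mx$ and $\delta$ from two to one. The same observable tests the elastic alternative without a form factor, and tests a recent onset of the signal without a series of mineral ages. For the thermal Higgsino solution of Ref.~\cite{GLRW}, the sample volume already proposed there contains at least $10^4$ tracks with an intrinsic quadrupole of at least $0.17$.

These results concern what can be learned from a signal, and we do not claim a greater reach in cross section. Like the two-element result, the uniqueness statement assumes exact data. Its practical precision will depend on range straggling, the lead form factor and the calibration of $\zeta$. Simulated halos show anisotropy and corotation~\cite{OHare}, and a real LMC tail will not be isotropic. If these effects are not modeled, they would bias the inferred mass, although Eq.~(\ref{eq:general}) remains valid. Simulations that report the direction of the fast tail as a function of time would therefore be valuable.

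Finally, the tests are simplest if the orientation of the sample in the ground is known. We recommend that it be recorded when candidate minerals are drilled.

\appendix

\section{Truncated Maxwellian halos}
\label{app:maxwell}

\emph{Alignment.} For a truncated Maxwellian, $g(v_0x)\propto e^{-x^2}-e^{-x_e^2}$ on $|x|<x_e=\umax/v_0$. Define $x_1=(w-\vs)/v_0$, $x_2=\min[x_e,(w+\vs)/v_0]$ and $L=x_2-x_1$, and let
\begin{align}
M_k&=\int_{x_1}^{x_2}dx\,(x-x_1)^k\big(e^{-x^2}-e^{-x_e^2}\big)\nonumber\\
&=I_k-\frac{L^{k+1}}{k+1}e^{-x_e^2}~.
\end{align}
The Gaussian integrals are
\begin{align}
I_0&=\tfrac{\sqrt\pi}2(\operatorname{erf}x_2-\operatorname{erf}x_1)~,\nonumber\\
I_1&=\tfrac12\big(e^{-x_1^2}-e^{-x_2^2}\big)-x_1I_0~,\nonumber\\
I_2&=\tfrac12\big(I_0-Le^{-x_2^2}\big)-x_1I_1~.
\end{align}
Equations~(\ref{eq:eta}) and (\ref{eq:K}) then give
\begin{equation}\label{eq:closed}
\eta=\frac{M_0}{\sqrt\pi\,\vs N_e}~,\quad
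K=1-\frac{3v_0}{\vs}\frac{M_1}{M_0}+\frac{3v_0^2}{2\vs^2}\frac{M_2}{M_0}~.
\end{equation}
The normalization $N_e$ is $0.993$ for the SHM and $1.000$ for the tail. Table~\ref{tab:K} lists the values we use.

\begin{table}[t]
\caption{Values entering Eq.~(\ref{eq:closed}), for the SHM and the tail of the extended model. Speeds are in km/s.}
\label{tab:K}
\begin{ruledtabular}
\begin{tabular}{lccccc}
& $w$ & $10^3M_0$ & $10^3M_1$ & $10^3M_2$ & $K$\\ \hline
SHM & 250 & 802.7 & 425.6 & 354.9 & 0.089\\
SHM & 370 & 330.9 & 125.8 & 80.1 & 0.247\\
SHM & 589 & 17.29 & 3.51 & 1.20 & 0.518\\
tail & 654 & 19.48 & 4.69 & 2.06 & 0.392\\
tail & 787 & 2.261 & 0.438 & 0.155 & 0.479\\
tail & 814 & 1.371 & 0.253 & 0.0848 & 0.498\\
tail & 910 & 0.1866 & 0.0273 & 0.00695 & 0.579
\end{tabular}
\end{ruledtabular}
\end{table}

To bound $K$ at all energies, note that $g$ is log-concave, since it is a marginal of a log-concave distribution~\cite{Prekopa}. For $w'>w$, the ratio $g(w'-\vs c)/g(w-\vs c)$ is therefore nondecreasing in $c$. It follows that the mean of any nondecreasing function of $c$ is nondecreasing in $w$. Apply this to $P_2(\max(c,0))$. This function equals $P_2(c)$ for $c\ge0$, and lies below it by at most $3/2$ for $c<0$. Hence
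\begin{equation}\label{eq:mono}
K(w')\ge K(w)-\tfrac32\,{\rm Pr}_w(c<0)\qquad(w'\ge w)~.
\end{equation}
In the range of Eq.~(\ref{eq:etatail}), the probability equals $\eta(w+\vs)/\eta(w)$. It vanishes for $w\ge\umax$.

The smallest values of $v_*$ in the three rows of Table~\ref{tab:higgsino} are $787$, $589$ and $654~\kms$. The corresponding probabilities are $0.0034$, $0$ and $0.016$. Equation~(\ref{eq:mono}) gives $K\ge0.47$, $0.51$ and $0.36$. The SHM component does not scatter in the first row, and has $K\ge0.51$ in the third. Multiplying by Eq.~(\ref{eq:Cmin}) gives the bounds on $a/\zeta$.

\emph{Number of tracks.} We use the Helm form factor with the parameters of Ref.~\cite{LS},
\begin{equation}
F_A^2=\frac{9j_1^2(qR)}{(qR)^2}\,e^{-q^2b^2}~,
\end{equation}
where $R=6.837$~fm and $b=0.9$~fm. Then $E_R=E_0(qR)^2$ with $E_0=2.160$~keV. We keep only $3\pi<qR<14.066$, which corresponds to $272<q<406$~MeV, or $192<E_R<427$~keV. The identity $(j_0^2+j_1^2)'=-4j_1^2/x$ gives
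\begin{align}
\int dE_R\,\frac{9j_1^2(qR)}{(qR)^2}&=\frac92E_0\left[\frac1{9\pi^2}-\frac1{1+14.066^2}\right]\nonumber\\
&=0.0606~\text{keV}~,
\end{align}
since the limits are zeros of $j_0$ and $j_1$ respectively.

The remaining factor is $H(q)=e^{-q^2b^2}\eta(w(q))$. For one Maxwellian component, $\ln\eta$ is concave and nonincreasing in $w$, and $w$ is convex in $q$. Thus $H$ is log-concave, and its minimum $H_{\min}$ on the interval is at an endpoint. Moreover, $H$ decreases with $\delta$, so it suffices to take the largest splitting in each row.

With $X_A=0.798$ and $Q_A=116$, Eq.~(\ref{eq:G}) gives $G/F_A^2=1.85\times10^6~(\kms)/(\text{kg yr keV})$ at $\mx=1.1$~TeV. For the exposure $9.3\times10^6$~kg~yr, we obtain
\begin{equation}
S\ge1.04\times10^{12}~\kms\times\frac{1.1~\text{TeV}}{\mx}\,H_{\min}~.
\end{equation}
At the two endpoints, $e^{-q^2b^2}=0.2146$ and $0.0324$. In the extended model we keep only the tail, including its weight of $0.1$. The endpoint values for the three rows are
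\begin{center}
\begin{tabular}{ccc}
$\delta$ [keV] & $w$ [km/s] & $H$ [s/km]\\ \hline
600 & 910,\ 814 & $9.7\times10^{-9}$,\ $1.08\times10^{-8}$\\
380 & 634,\ 602 & $3.6\times10^{-6}$,\ $1.06\times10^{-6}$\\
595 & 871,\ 761 & $2.26\times10^{-8}$,\ $2.8\times10^{-8}$
\end{tabular}
\end{center}
These give the bounds on $S$ in Table~\ref{tab:higgsino}. The Helm model is only approximate at these momenta. Its error affects $S$, but not the bounds on $a$.

\section{The Earth's orbital velocity}
\label{app:annual}

The Earth's orbital speed $\ve=29.8~\kms$ is already allowed for in Eq.~(\ref{eq:general}). We can estimate its effect on the isotropic benchmarks by approximating $g\propto e^{-x/\Delta}$, with $\Delta\approx50~\kms$. The annual average then weights each recoil direction by approximately $1+(\ve/\Delta)^2[1-P_2(\uv q\cdot\uv n)]/6$. This raises the rate slightly. It lowers $\langle P_2(\uv q\cdot\uv n)\rangle$ by $(\ve/\Delta)^2\,{\rm Var}(P_2)/6\approx0.01$, or about $5\%$ of its value. A fit for $\mx$ should include this correction.

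We now show that uniqueness survives when $\ve$ is kept exactly. We take circular orbits, $\beta=0$, an exposure time $8<T<58$~Myr, and any continuous positive history $h$. With $\theta$ the annual phase, the detector speed $v_d$ satisfies
\begin{equation}
v_d^2=\vs^2+\ve^2+2\vs\ve\sin\psi(t)\cos\theta~,
\end{equation}
and $\uv v_d\cdot\uv n=\vs\cos\psi/v_d$. For this range of $T$, the maximum speed $V$ is reached only at $\theta=0$ and $t=T$, where $\psi=\psi_T$.

Let $\xi=\umax+V-w$ be the distance from the endpoint, and set $N_0=s$ and $N_2=as/(\zeta P_\epsilon)$. For small $\xi$, Eqs.~(\ref{eq:radon}) and (\ref{eq:add}) give $N_\ell=\Gamma*\kappa_\ell$. Here $*$ denotes convolution on $[0,\xi]$, $\Gamma(\xi)\propto g(\umax-\xi)$, and
\begin{equation}
\kappa_\ell(\xi)=\int_{v_d>V-\xi}\frac{h\,dt\,d\theta}{v_d}\,
P_\ell\!\left(\frac{V-\xi}{v_d}\right)P_\ell(\uv v_d\cdot\uv n)~.
\end{equation}

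Near the maximum, $V-v_d\simeq d_1+d_2$, where $d_1=(\vs\ve/V)(\psi_T-\psi)\cos\psi_T$ and $d_2\propto\theta^2$. To leading order the measure is proportional to $d_2^{-1/2}dd_1\,dd_2$ on $d_1+d_2<\xi$. Hence $\kappa_0\propto\xi^{3/2}$, with $\langle d_1\rangle=2\xi/5$ and $\langle d_2\rangle=\xi/5$. Let $x_T=\vs\cos\psi_T/V$. The two Legendre factors in $\kappa_2$ have the means
\begin{equation}
1-\frac{6\xi}{5V}~,\qquad
P_2(x_T)+\left(\frac{6\vs\sin\psi_T}{5\ve}+\frac{9x_T^2}5\right)\frac\xi V~.
\end{equation}
Therefore $\kappa_2/\kappa_0=P_2(x_T)+k\xi+o(\xi)$, with
\begin{equation}
k=\frac3{5V}\left(1+\frac{2\vs\sin\psi_T}{\ve}\right)>0~.
\end{equation}
Neither coefficient depends on $h$.

Suppose that a second model with $\tilde v_*=\lambda v_*$ gives the same data. Its distance from the endpoint is $\lambda\xi$. As functions of $\xi$, its kernels obey $\tilde\kappa_0\propto\xi^{3/2}$ at leading order and $\tilde\kappa_2/\tilde\kappa_0=P_2(x_T)+\lambda k\xi+o(\xi)$. Convolution is commutative, so $\kappa_0*N_2=\kappa_2*N_0$, and likewise for the second model. Eliminating $N_2$ gives
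\begin{equation}
N_0*(\tilde\kappa_0*\kappa_2-\kappa_0*\tilde\kappa_2)=0~.
\end{equation}
The bracket equals a positive constant times $(1-\lambda)k\,\xi^5$, plus $o(\xi^5)$. If $\lambda\ne1$, it has a fixed sign at small $\xi$, and its convolution with $N_0>0$ cannot vanish. Hence $\lambda=1$, and Eq.~(\ref{eq:solve}) again fixes $\mx$ and $\delta$.

\section{Deflection of the recoiling nucleus}
\label{app:deflection}

We bound $\zeta$ in the standard model of an ion slowing down in an amorphous medium through an inverse-square potential~\cite{LSS,WSS}. This model neglects electronic stopping and channeling. We identify the track with the ion's net displacement $\mathbf x$, whose component along $\uv q$ is $x_\parallel$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\zeta=\frac32\left\langle\frac{x_\parallel^2}{x^2}\right\rangle-\frac12\ \ge\ \frac32\frac{\langle x_\parallel\rangle^2}{\langle x^2\rangle}-\frac12~.
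\end{equation}

Let species $i$ have mass $\nu_im_A$. A collision removes a fraction $y\le\gamma_i=4\nu_i/(1+\nu_i)^2$ of the ion's energy $E$. It deflects the ion by an angle $\phi$, where $\sqrt{1-y}\cos\phi=1-(1+\nu_i)y/2$. In this model the stopping power $\Sigma$ is constant, and the collision rate per unit length is $(\Sigma/E)\,d\omega$, with
\begin{equation}
\int d\omega=\sum_i\frac{\sigma_i}{2\sqrt{\gamma_i}}\int_0^{\gamma_i}\frac{dy}{y^{3/2}}~.
\end{equation}
The shares of the stopping power are $\sigma_i\propto Z_i(1+\nu_i)^{-1}(82^{2/3}+Z_i^{2/3})^{-1/2}$. For (Pb, Cl, O, H) these are $(0.589,0.254,0.137,0.020)$, and $\gamma_i=(1,0.499,0.266,0.019)$.

By scale invariance, $\langle x_\parallel\rangle=A_1E$ and $\langle x^2\rangle=A_2E^2$. Conditioning on the first infinitesimal step of the path gives $1=\Sigma A_1W_1$ and $2A_1=\Sigma A_2W_2$, where
\begin{align}
W_1&=\int d\omega\,[1-(1-y)\cos\phi]~,\\
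W_2&=\int d\omega\,[1-(1-y)^2]=2-\tfrac13\sum_i\sigma_i\gamma_i~.
\end{align}
Thus $\langle x_\parallel\rangle^2/\langle x^2\rangle=W_2/2W_1$, with $W_2=1.749$.

Lead contributes $\sigma_{\rm Pb}(3\pi/4-1)$ to $W_1$. For the other species $y<2/3$, where $(1-y)\cos\phi$ is convex in $y$ and so lies above its tangent $1-(1+\nu_i/2)y$. Each of them therefore contributes at most $\sigma_i(1+\nu_i/2)$. The sum gives $W_1\le1.237$, so that $W_2/2W_1\ge0.706$ and $\zeta>0.55$.

An independent read-out error of $\sigma_x$ in each component of $\mathbf x$ adds $3\sigma_x^2$ to the denominator of Eq.~(\ref{eq:CS}). For $\sigma_x=15$~nm and a root-mean-square length of at least 65~nm, the bound becomes $\zeta>0.41$. This is a bound within the model and before any length cut. It motivates the value $\zeta=0.4$ used in the text, which should ultimately be replaced by a calibration.

\end{document}
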